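\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\def\cupcup{\cup\cdots\cup}
\newcommand{\vare}{\varepsilon}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Pure pairs, maximum degree, and a threshold at congestion one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Two disjoint sets of vertices form a pure pair if all or none of the edges between them are present.
Erd\H{o}s, Hajnal and Pach showed that an $n$-vertex graph containing neither $H$ nor its complement as an induced
subgraph has a pure pair with both sets of size $\Omega(n^b)$, where $b=1/(|H|-1)$. Scott, Seymour and Spirkl gave a value of $b$
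independent of $|H|$ when $H$ is very close to a forest, with ``congestion'' less than $1/24$.

We show that for every graph $H$ one can take $b=1/\Delta$, where $\Delta$ is the maximum degree of $H$. This is best possible for
$\Delta\le 3$, and within a factor of two for every $\Delta$. We also show that one can take $b=(1-2\xi)/5$ whenever $H$ has congestion $\xi<1/2$,
whatever its degrees. Both results come from theorems about anticomplete pairs in sparse $H$-free graphs, and in that setting $1/2$ is
the exact threshold: there are bipartite 2-degenerate graphs $H$ for which the best exponent is arbitrarily small.
\end{abstract}

\section{Introduction}
All graphs here are finite and simple. We write $|G|$ for the number of vertices of a graph $G$, and $\overline{G}$ for its complement.
A graph $G$ {\em contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$, and otherwise $G$ is {\em $H$-free}.
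Two disjoint sets $A,B\subseteq V(G)$ form a {\em complete pair} if every possible edge between them is present, an {\em anticomplete pair} if
none is, and a {\em pure pair} in either case. The {\em size} of the pair is $\min(|A|,|B|)$.

Excluding an induced subgraph forces large pure pairs, but how large? For $0<b\le 1$, call $b$ a {\em pure exponent} for $H$ if there exists
$\vare>0$ such that every graph $G$ with $|G|>1$ containing neither $H$ nor $\overline{H}$ has a pure pair of size at least $\vare|G|^b$.
The general bound is due to Erd\H{o}s, Hajnal and Pach~\cite{EHP}:
\begin{thm}\label{EHP}
For every graph $H$ with $|H|\ge 2$, the number $1/(|H|-1)$ is a pure exponent for $H$.
\end{thm}
The exponent need not tend to zero as $H$ grows. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} showed that $1$ is a pure exponent for every forest.
Scott, Seymour and Spirkl obtained exponents close to $1$ for long subdivisions~\cite{pure5}, and then found the parameter that governs
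this phenomenon. The {\em congestion} of $H$ is the least $\xi\ge 0$ such that $(1-\xi)|E(J)|\le |J|-1$ for every non-null subgraph $J$ of $H$. They proved~\cite{pure8}:
\begin{thm}\label{SSS}
Let $0<c<1$. If $H$ has congestion at most $c/(9+15c)$, then $1-c$ is a pure exponent for $H$. If $H$ and $\overline{H}$ both have congestion
more than $c$, then it is not.
\end{thm}
The first statement needs congestion less than $1/24$, and so applies only to graphs of large girth and average degree at most a little more than two.
It covers no cubic graph, for instance, and as far as we know there was no bound for cubic graphs independent of $|H|$.
Our first result replaces the number of vertices in \ref{EHP} by the maximum degree:
\begin{thm}\label{degreethm}
Let $\Delta\ge 1$ be an integer, and let $H$ have maximum degree at most $\Delta$. There exists $\vare>0$ such that every graph $G$ with $|G|>1$
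containing neither $H$ nor $\overline{H}$ has a pure pair of size at least $\vare|G|^{1/\Delta}$.
\end{thm}
If $H$ is $\Delta$-regular and $|H|>2\Delta$, then by \ref{SSS} no pure exponent for $H$ exceeds $2/\Delta$. Thus \ref{degreethm} determines the best
exponent within a factor of two for every such graph. We will see in section \ref{sec:sharp} that $1/\Delta$ is exactly right when $\Delta\le 3$, and is right
for all $\Delta$ if a standard conjecture about pseudorandom graphs holds.

Our second result allows unbounded degrees. It is weaker than \ref{SSS} for very small congestion, but it extends the range from $1/24$ to $1/2$:
\begin{thm}\label{congthm}
If $H$ has congestion at most $\xi<1/2$, then $(1-2\xi)/5$ is a pure exponent for $H$.
\end{thm}

Like the results of~\cite{pure1,pure5,pure8}, these are deduced from stronger statements about sparse graphs. A graph $G$ is {\em $\vare$-sparse} if its maximum
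degree is less than $\vare|G|$. For $0<b\le 1$, call $b$ a {\em sparse exponent} for $H$ if there exists $\vare>0$ such that every $\vare$-sparse $H$-free graph $G$ with
$|G|>1$ has an anticomplete pair of size at least $\vare|G|^b$. Every sparse exponent is a pure exponent, and we will show that the exponents in
\ref{degreethm} and \ref{congthm} are sparse exponents.

For \ref{congthm} we prove something more general. Say $H$ is {\em $\Delta$-layered} if $V(H)$ can be partitioned into a sequence of {\em layers}, such that each
layer induces a graph of maximum degree at most $\Delta$, and each vertex has at most one neighbour in the union of the earlier layers.
Forests are $0$-layered, and subdividing every edge of any graph at least twice gives a $1$-layered graph.
\begin{thm}\label{layerthm}
If $H$ is $\Delta$-layered, then every $b$ with $0<b<1/(\Delta+1)$ is a sparse exponent for $H$.
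\end{thm}

What if each vertex may have two earlier neighbours? A graph is {\em $d$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $d$.
Graphs of bounded degree have linear Ramsey numbers~\cite{CRST}, and so do graphs of bounded degeneracy~\cite{lee}, and one might expect the same
extension here. Random graphs give no obstruction to this. Nevertheless it is false:
\begin{thm}\label{counterthm}
For every $b$ with $0<b\le 1$ there is a bipartite 2-degenerate graph for which $b$ is not a sparse exponent.
\end{thm}
Every 2-degenerate graph has congestion less than $1/2$. Consequently:
\begin{thm}\label{threshold}
For $\xi\ge 0$, the graphs of congestion at most $\xi$ have a common sparse exponent if and only if $\xi<1/2$.
\end{thm}
The graphs that we construct to prove \ref{counterthm} have large complete pairs, so they do not settle the corresponding question for pure exponents. That remains open:
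\begin{thm}\label{question}
{\bf Question:} For each $d\ge 2$, do the $d$-degenerate graphs have a common pure exponent?
\end{thm}

The closest earlier result to \ref{degreethm} that we know is in~\cite{pure9}, where the exponent $1/\Delta$ is obtained for caterpillars, in a partite setting and with one set
of linear size. Related results are those of Gir\~ao and Hurley~\cite{girao}, on induced trees in sparse expanders, and of Tomon~\cite{tomon}, on anticomplete
pairs in degree-bounded classes. Our proof of \ref{degreethm} is an inductive count, in the style introduced by Rosenfeld~\cite{rosenfeld} for
colouring problems. The proof of \ref{layerthm} combines it with a randomized form of the leaf-covering method of~\cite{pure6}, and with an argument of the
dependent random choice type (see~\cite{DRC}). The construction for \ref{counterthm} starts from a randomized graph product, an idea of Berman and Schnitger~\cite{berman}.

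\section{Reduction to the sparse case}

We use the following standard form of a theorem of R\"odl~\cite{rodl}:
\begin{thm}\label{rodl}
For every graph $H$ and every $\eta>0$ there exists $\delta\in(0,1]$ such that every $H$-free graph $G$ has a set $X$ of at least $\delta|G|$ vertices for which
$G[X]$ or $\overline{G}[X]$ is $\eta$-sparse.
\end{thm}
As in~\cite{pure8}, this gives:
\begin{thm}\label{reduce}
Every sparse exponent for $H$ is a pure exponent for $H$.
\end{thm}
\Proof
Let $\eta\le 1$ witness that $b$ is a sparse exponent, let $\delta$ be as in \ref{rodl}, and let $\vare=\eta\delta$. Let $G$ contain neither $H$ nor $\overline{H}$, with $|G|>1$,
and take $X$ as in \ref{rodl}. If $|X|\le 1$ then $\vare|G|^b\le 1$, and any two vertices give the required pair. Otherwise, $G[X]$ and $\overline{G}[X]$ are both $H$-free, and so
one of them has an anticomplete pair of size at least $\eta|X|^b\ge \vare|G|^b$. This proves \ref{reduce}.~\bbox

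An $\vare$-sparse graph with $1<|G|\le 1/\vare$ has no edges, and so has an anticomplete pair of size at least $\vare|G|^b$. Thus, when proving that $b$ is a sparse exponent,
we may assume that $|G|>1/\vare$.

For an integer $t\ge 1$, say $G$ is {\em $t$-coherent} if it has no anticomplete pair of size at least $t$. The positive results use coherence only through the following.
\begin{thm}\label{density}
Let $G$ be $t$-coherent, and let $A,B\subseteq V(G)$, not necessarily disjoint, with $|A|,|B|\ge 2t$. Then at least $|A||B|/(4t)$ of the pairs in $A\times B$ are adjacent.
\end{thm}
\Proof
By averaging over subsets, we may assume that $|A|=|B|=2t$. If some set $A'$ of $t$ vertices of $A$ had no neighbours in $B$, then $A',B\setminus A'$ would be an anticomplete pair of size $t$.
So more than $t=|A||B|/(4t)$ vertices of $A$ have a neighbour in $B$. This proves \ref{density}.~\bbox

\section{Bounded degree}

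If we embed $H$ one vertex at a time, the sets of candidates for later vertices soon become polynomially small. Sparsity then says nothing about the edges between them, and
we lose control of the non-edges of $H$. Instead we will impose all the non-edges first, and then add the edges one at a time, showing that each edge
reduces the number of maps by a factor of at most $8t$.

Let $m>0$. A family $(X_v:v\in V)$ of nonempty subsets of $V(G)$ is {\em $m$-rich} if for every $v\in V$ and every choice of $x_u\in X_u\;(u\in V\setminus\{v\})$, at least $m$
vertices of $X_v$ are different from and nonadjacent to all the vertices $x_u$. An {\em embedding} of $H$ is an isomorphism from $H$ to an induced subgraph of $G$.

\begin{thm}\label{embed}
Let $G$ be $t$-coherent, let $H$ have maximum degree at most $\Delta$, and let $(X_v:v\in V(H))$ be $m$-rich, where $m\ge (8t)^{\Delta}$. Then there are at least
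$m^{|H|}(8t)^{-|E(H)|}$ embeddings $\phi$ of $H$ with $\phi(v)\in X_v$ for each $v$.
\end{thm}
\Proof
For $U\subseteq V(H)$ and $F\subseteq E(H[U])$, a {\em $(U,F)$-map} is an injection $\phi:U\to V(G)$ with $\phi(v)\in X_v$ for each $v\in U$, such that
\begin{itemize}
\item $\phi(u),\phi(v)$ are adjacent for each $uv\in F$; and
\item $\phi(u),\phi(v)$ are nonadjacent whenever $u,v\in U$ are distinct and nonadjacent in $H$.
\end{itemize}
Edges of $H$ not in $F$ impose no condition. Let $Z(U,F)$ be the number of $(U,F)$-maps, and let $F_u$ be the set of edges in $F$ not incident with $u$.
Richness gives immediately:
\\
\\
(1) {\em $Z(U,F_u)\ge m\,Z(U\setminus\{u\},F_u)$ for each $u\in U$.}
\\
\\
The main step is the following.
\\
\\
(2) {\em $Z(U,F)\ge Z(U,F\setminus\{e\})/(8t)$ for each $e\in F$.}
\\
\\
We use induction on $|F|$. Let $e=uv$ and $F'=F\setminus\{e\}$. At most $\Delta-1$ edges of $F'$ are incident with $u$. Removing them one at a time, the
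inductive hypothesis and (1) give
$$Z(U,F')\ge (8t)^{1-\Delta}Z(U,F'_u)\ge 8t\,Z(U\setminus\{u\},F'_u),$$
and the same holds with $v$ in place of $u$.

For each map $\psi:U\setminus\{u,v\}\to V(G)$, let $A_\psi$ be the set of all $x$ such that extending $\psi$ by $u\mapsto x$ gives a $(U\setminus\{v\},F'_v)$-map.
Let $B_\psi$ be the set of all $y$ such that extending $\psi$ by $v\mapsto y$ gives a $(U\setminus\{u\},F'_u)$-map. Since $e\in E(H)\setminus F'$, the $(U,F')$-maps
extending $\psi$ correspond to the pairs $(x,y)\in A_\psi\times B_\psi$ with $x\ne y$; and the $(U,F)$-maps correspond to the adjacent pairs.

The number of $(U,F')$-maps extending some $\psi$ with $|A_\psi|<2t$ is at most
$$2t\sum_\psi|B_\psi|=2t\,Z(U\setminus\{u\},F'_u)\le Z(U,F')/4,$$
and similarly for $|B_\psi|<2t$. Hence the sum of $|A_\psi||B_\psi|$, over all $\psi$ with $|A_\psi|,|B_\psi|\ge 2t$, is at least $Z(U,F')/2$. By \ref{density},
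$Z(U,F)\ge Z(U,F')/(8t)$. This proves (2).

\bigskip

By (1), $Z(V(H),\emptyset)\ge m^{|H|}$, and now we apply (2) once for each edge of $H$. This proves \ref{embed}.~\bbox

Taking each $X_v=V(G)$, we obtain the following, in which $k$ need not be bounded:
\begin{thm}\label{universal}
Let $G$ be $t$-coherent, with maximum degree $D$. If $|G|\ge k(D+1)+(8t)^\Delta$, then $G$ contains every graph with $k$ vertices and maximum degree at most $\Delta$.
\end{thm}
We deduce \ref{degreethm}, by means of \ref{reduce} and the next result.
\begin{thm}\label{degreesparse}
If $\Delta\ge 1$ and $H$ has maximum degree at most $\Delta$, then $1/\Delta$ is a sparse exponent for $H$.
\end{thm}
\Proof
Let $k=|H|\ge 1$ and $\vare=1/(32k)$. Let $G$ be $\vare$-sparse, with $n>1/\vare$ vertices and maximum degree $D$, and suppose that $G$ is $t$-coherent, where
$t=\lceil \vare n^{1/\Delta}\rceil$. Since $G$ is not complete, $t\ge 2$, and so $t\le 2\vare n^{1/\Delta}\le n^{1/\Delta}/16$. Thus $(8t)^\Delta\le n/2$; and
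$k(D+1)\le 2k\vare n\le n/2$. By \ref{universal}, $G$ contains $H$. This proves \ref{degreesparse}.~\bbox

\section{Sharpness}\label{sec:sharp}

An {\em $(N,d,\lambda)$-graph} is a $d$-regular graph on $N$ vertices in which all eigenvalues except the largest have absolute value at most $\lambda$. By the expander mixing lemma,
for all vertex sets $X,Y$ in such a graph, the number of adjacent pairs in $X\times Y$ is at least $d|X||Y|/N-\lambda(|X||Y|)^{1/2}$.

The hypothesis of the next result is a well-known conjecture. It was proved for $\Delta=2$ by Alon~\cite{alon}, and recently for $\Delta=3$ by Han, Ihringer and
Van Maldeghem~\cite{han}. The proof is a two-set version of an argument of Alon and R\"odl~\cite{alonrodl} and Mubayi and Verstra\"ete~\cite{mubayi}. Logarithms are natural.
\begin{thm}\label{sharp}
Let $\Delta\ge 2$, and suppose that there are arbitrarily large $K_{\Delta+1}$-free $(N,d,\lambda)$-graphs with $d=\Theta(N^{1-1/(2\Delta-1)})$ and $\lambda=O(d^{1/2})$. Let $H$ consist
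of $K_{\Delta+1}$ and $\Delta$ isolated vertices. Then no $b>1/\Delta$ is a pure exponent for $H$.
\end{thm}
\Proof
Take such a graph, with $N$ large. Let $q=N/d$, so $N=\Theta(q^{2\Delta-1})$, and let $t=\lceil q\log^2N\rceil$. If every vertex in $X$ has fewer than $|Y|/(2q)$ neighbours in $Y$, then
$|X||Y|\le M$, where $M=\lceil 4\lambda^2q^2\rceil=O(Nq)$.

We count sequences $x_1,y_1\LL x_t,y_t$ in which no $x_i$ is adjacent to any $y_j$. Let $Y_i$ be the set of vertices with no neighbour among $x_1\LL x_{i-1}$; so $y_i\in Y_i$.
Since $Y_{t+1}\ne\emptyset$, there are at most $2q\log N$ values of $i$ for which $x_i$ has at least $|Y_i|/(2q)$ neighbours in $Y_i$. For every other $i$, there are at most $M$ choices for
$(x_i,y_i)$, given the earlier terms. So there are at most $(2M)^tN^{4q\log N}\le (2e^4M)^t$ sequences.

Keep each vertex independently with probability $r=q^\Delta/N$. Since $r^2M=O(q^2)$, the expected number of anticomplete pairs of $t$-sets that survive is at most
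$(2e^4r^2M)^t/(t!)^2=o(1)$. Hence there is a $t$-coherent induced subgraph with at least $q^\Delta/2$ vertices.

Now delete each of its edges independently with probability $1/2$, and let $T=\lceil t\log^2N\rceil$. By \ref{density}, two given disjoint $T$-sets form a pure pair afterwards with probability at most
$2^{1-T^2/(4t)}=o(N^{-2T})$. We therefore obtain a $K_{\Delta+1}$-free graph $G$ with no pure pair of size $T\le |G|^{1/\Delta+o(1)}$. Since $H$ and $\overline{H}$ both contain $K_{\Delta+1}$,
this proves \ref{sharp}.~\bbox

\section{Congestion and layers}

Here we show that \ref{layerthm} implies \ref{congthm}.
\begin{thm}\label{conglayer}
Let $H$ have congestion at most $\xi<1/2$, and let $\Delta+1=\lceil 4/(1-2\xi)\rceil$. Then $H$ is $\Delta$-layered.
\end{thm}
\Proof
We may assume that $H$ has $e>0$ edges. By induction on $|H|$, it suffices to find a nonempty set $P$ of vertices, each with degree at most $\Delta$ and with at most one neighbour outside $P$;
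for then $P$ can be the last layer.

Let $U$ be the set of vertices of degree more than $\Delta$; thus $|U|\le 2e/(\Delta+1)\le (1-2\xi)e/2$. Starting with $W=U$, repeatedly add to $W$ a vertex that has at least
two neighbours in $W$, for as long as possible. If the final set $W$ is not $V(H)$, we may take $P=V(H)\setminus W$. Otherwise $e\ge 2(|H|-|U|)$, and so
$$2|H|\le e+(1-2\xi)e=2(1-\xi)e\le 2(|H|-1),$$
which is impossible. This proves \ref{conglayer}.~\bbox

Since $\lceil 4/(1-2\xi)\rceil<5/(1-2\xi)$, it follows from \ref{layerthm} and \ref{conglayer} that $(1-2\xi)/5$ is a sparse exponent for every graph of congestion at most $\xi<1/2$.
This gives \ref{congthm}, and the ``if'' part of \ref{threshold}. The next two sections prove \ref{layerthm}.

\section{Blockades, and covering by leaves}

The plan is to add one layer at a time. First we replace each vertex of the new layer by a large number of leaves, attached to its earlier neighbour. We show that the resulting graph has a random embedding
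in which the images of these leaves are very unpredictable. From such an embedding we extract a rich family of candidate sets for the new layer, and then \ref{embed} supplies the edges inside the layer.

Throughout this section and the next, we fix $b,\sigma_0>0$ with $b+\sigma_0<1$. A {\em host} is a graph $G$ that is $t$-coherent, where $n=|G|$ and $t=\lceil n^b\rceil$; and we write
$q=n^{b+\sigma_0-1}$. A {\em $(K,\sigma,\lambda)$-blockade} in $G$ is a sequence $\mathcal{A}=(A_1\LL A_K)$ of pairwise disjoint sets of vertices, called {\em blocks}, each of
cardinality at least $n^{1-\sigma}$, such that there are at most $\lambda|A_i||A_j|$ edges between $A_i$ and $A_j$ for all distinct $i,j$. An embedding is {\em $\mathcal{A}$-rainbow} if it maps
the vertices into pairwise different blocks of $\mathcal{A}$. A set $X$ {\em covers} a set $B$ if each vertex of $B$ has a neighbour in $X$.

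The next result is a variant of the leaf-covering theorem of~\cite{pure6}. What is new is the probability bound at the end.
\begin{thm}\label{cover}
Let $0<\sigma<\sigma'<\sigma_0$, let $k\ge 1$ be an integer, and let $0<\lambda'\le 1$. There exist $K$ and $\lambda>0$ with the following property. If $\mathcal{A}=(A_1\LL A_K)$ is a
$(K,\sigma,\lambda)$-blockade in a sufficiently large host, then there are random sets $X_1\LL X_k\subseteq A_1$ and $B_1\LL B_k$, such that
\begin{itemize}
\item $(B_1\LL B_k)$ is always a $(k,\sigma',\lambda')$-blockade, whose blocks are subsets of different members of $\{A_2\LL A_K\}$;
\item $X_i$ always covers $B_i$, and is anticomplete to $B_j$ for all $j\ne i$; and
\item each vertex belongs to $X_1\cupcup X_k$ with probability at most $q$.
\end{itemize}
\end{thm}
\Proof
Let $\eta=(\sigma'-\sigma)/(2k)$, $r=\lceil 1/\eta\rceil$ and $K=rk+1$. Let $\mu=8^{-k}\lambda'/(4k^2)$ and $\lambda=\mu/(4rK)$. Given $G$ and $\mathcal{A}$, let $g=\lceil n^\eta\rceil$.
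Let $A$ be the set of vertices in $A_1$ that have at most $2K\lambda|A_i|$ neighbours in $A_i$ for every $i\ge 2$; then $|A|\ge |A_1|/2$.
\\
\\
(1) {\em There exist an integer $d\ge |A|/(4t)$, and subsets $C_1\LL C_k$ of different members of $\{A_2\LL A_K\}$, each containing at least a $1/(2r)$ fraction of its block, such that
every vertex in $C_1\cupcup C_k$ has at least $d$ and at most $gd$ neighbours in $A$.}
\\
\\
Let $d_0=\lceil |A|/(4t)\rceil$. By \ref{density}, fewer than $2t$ vertices have fewer than $d_0$ neighbours in $A$. For every other vertex, the number of its neighbours in $A$ lies in
one of the $r$ intervals $[d_0g^j,d_0g^{j+1})$ with $0\le j<r$. Since $4t\le |A_i|$ when $n$ is large, for each $i\ge 2$ some interval accounts for at least $|A_i|/(2r)$ vertices of $A_i$. The same
interval does so for $k$ values of $i$. This proves (1).

\bigskip

It follows that each vertex in $A$ has at most $\mu|C_i|$ neighbours in $C_i$, and there are at most $\mu|C_i||C_j|$ edges between $C_i$ and $C_j$ for $i\ne j$.
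For each $u\in C_1\cupcup C_k$, fix a set $N'(u)$ of exactly $d$ neighbours of $u$ in $A$. Let $\theta=1/(2kgd)$, and let $X_1\LL X_k$ be independent random subsets of $A$, each containing each vertex
independently with probability $\theta$. Let $B_i$ be the set of $u\in C_i$ such that $X_i$ meets $N'(u)$, and $u$ has no neighbour in $X_j$ for any $j\ne i$. The second bullet of the theorem holds.

A tuple $(u_1\LL u_k)\in C_1\times\cdots\times C_k$ lies in $B_1\times\cdots\times B_k$ if and only if, for each $i$, the set $X_i$ meets $N'(u_i)$ and contains no neighbour of any $u_j$ with $j\ne i$.
This has probability at most $(\theta d)^k$.
\\
\\
(2) {\em For at least half of the tuples, this probability is at least $(\theta d/8)^k$.}
\\
\\
Call a vertex in $N'(u_i)$ {\em private} if it has no neighbour among the $u_j$ with $j\ne i$. In a uniformly random tuple, the expected number of vertices in $N'(u_i)$ that are not private is at most $k\mu d$.
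By Markov's inequality, in all but a fraction $2k^2\mu\le 1/2$ of the tuples, every $N'(u_i)$ has at least $d/2$ private vertices. For such a tuple, $X_i$ contains a private vertex of $N'(u_i)$ with
probability at least $1-e^{-\theta d/2}\ge \theta d/4$. Independently, it avoids the neighbours of the other $u_j$ with probability at least $1-kgd\theta=1/2$. This proves (2).

\bigskip

Let $T$ be the number of tuples in $B_1\times\cdots\times B_k$, let $T'$ be the number of these that contain two adjacent vertices, and let $Y=(T-T'/\lambda')/\prod_i|C_i|$. Then $Y\le 1$, and by (2),
$$\mathbb{E}(Y)\ge \frac12\left(\frac{\theta d}{8}\right)^k-\frac{k^2\mu}{\lambda'}(\theta d)^k=2\tau,$$
where $\tau=(16kg)^{-k}/8=\Omega(n^{-k\eta})$. So $Y\ge \tau$ with probability at least $\tau$, and we condition on this event.

Now $T'\le \lambda'T$, and $|B_i|\ge \tau|C_i|\ge n^{1-\sigma'}$ for each $i$ when $n$ is large. Thus the first bullet holds. Finally, the conditional probability that a given vertex lies in $X_1\cupcup X_k$ is at most
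$$\frac{k\theta}{\tau}\le \frac{1}{d\tau}\le \frac{4t}{|A|\tau}=O(n^{b+\sigma+k\eta-1}),$$
which is at most $q$ when $n$ is large. This proves \ref{cover}.~\bbox

Let $H$ be a graph and $L\subseteq V(H)$. We say $(H,L)$ is {\em forced} if for every $\sigma\in(0,\sigma_0)$ there exist $K$ and $\lambda\in(0,1]$ with the following property.
For every $(K,\sigma,\lambda)$-blockade $\mathcal{A}$ in a sufficiently large host $G$, there is a random $\mathcal{A}$-rainbow embedding $\phi$ of $H$ such that
$$\mathbb{P}(\phi|_S=\psi)\le q^{|S|}\quad\mbox{for all $S\subseteq L$ and all $\psi:S\to V(G)$.}$$
We say $H$ is {\em forced} if $(H,\emptyset)$ is forced; this just asks that a rainbow embedding exists.
\begin{thm}\label{addleaf}
Let $(H,L)$ be forced, and let $H'$ be obtained from $H$ by adding a new vertex $v$ with exactly one neighbour. Then $(H',L\cup\{v\})$ is forced.
\end{thm}
\Proof
Given $\sigma$, choose $\sigma'$ with $\sigma<\sigma'<\sigma_0$. Let $k,\lambda'$ be the values provided for $(H,L)$ and $\sigma'$, and take $K,\lambda$ as in \ref{cover}.
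Given $\mathcal{A}$, first choose $X_1\LL X_k$ and $\mathcal{B}=(B_1\LL B_k)$ as in \ref{cover}. Then choose a random $\mathcal{B}$-rainbow embedding $\phi$ of $H$, as in the definition of ``forced''.

Let $u$ be the neighbour of $v$, let $\phi(u)\in B_i$, and let $\phi(v)$ be a neighbour of $\phi(u)$ in $X_i$. The other vertices of $H$ are mapped into blocks of $\mathcal{B}$ anticomplete to $X_i$,
so this is an $\mathcal{A}$-rainbow embedding of $H'$. The probability bound holds for each $S\subseteq L$, even conditional on the outcome of the first choice. Since $\phi(v)=x$
is possible only if $x\in X_1\cupcup X_k$, an event of probability at most $q$ that depends only on the first choice, the bound also holds for $S\cup\{v\}$. This proves \ref{addleaf}.~\bbox

\section{Adding a layer}

\begin{thm}\label{addlayer}
Suppose that $(\Delta+1)b+\sigma_0<1$. Let $P\subseteq V(H)$ be nonempty, such that $H[P]$ has maximum degree at most $\Delta$, and each $v\in P$ has exactly one neighbour $p(v)$ in $H'=H\setminus P$.
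If $H'$ is forced, then so is $H$.
\end{thm}
\Proof
Let $k=|P|$ and $h=|H'|$. Choose $\eta>0$ with $(\Delta+1)b+\sigma_0+\eta<1$, and then choose integers
$$M\ge (k+1)/\eta,\qquad R>h+kM,\qquad S>kR.$$
Obtain $H^+$ from $H'$ by adding, for each $v\in P$, a set $L_v$ of $SM$ new vertices, each adjacent only to $p(v)$. Partition each $L_v$ into $S$ {\em groups} of size $M$, and let $L=\bigcup_{v\in P}L_v$.
By repeated application of \ref{addleaf}, $(H^+,L)$ is forced. Given $\sigma$, let $K,\lambda$ be the corresponding values; we will show that they also work for $H$.

Let $\mathcal{A}$ be a $(K,\sigma,\lambda)$-blockade in a large host $G$, and let $\phi$ be the random embedding of $H^+$. By conditioning on the most likely assignment of the vertices of $H^+$ to
blocks, we may assume that this assignment is fixed. This multiplies the probability bounds by at most $C=K^{|H^+|}$, which does not depend on $n$. Let $U_v$ be the union of the blocks assigned to $L_v$, and
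let $m=n^{-\eta}/q$. Then $m\ge (8t)^\Delta$ when $n$ is large.

Suppose that we select one group $Q_v\subseteq L_v$ for each $v\in P$. Let $X_v$ be the set of vertices in $U_v$ that are adjacent to $\phi(p(v))$, nonadjacent to all other vertices of $\phi(V(H'))$, and have no neighbour in
$\phi(Q_u)$ for any $u\in P\setminus\{v\}$. Thus $X_v$ is determined by the restriction of $\phi$ to $V(H')\cup\bigcup_{u\ne v}Q_u$, and $\phi(L_v)\subseteq X_v$.

Say a group $Q\subseteq L_v$ is {\em trapped} by $(Q_u:u\ne v)$ if there is a sequence of $k-1$ vertices of $G$ such that the set of vertices in $X_v$ adjacent to none of them has cardinality less than $m$ and includes $\phi(Q)$.
\\
\\
(1) {\em There is an outcome $\phi$ such that for every $v\in P$ and every selection $(Q_u:u\ne v)$, fewer than $R$ groups in $L_v$ are trapped.}
\\
\\
Fix $v$, a selection $(Q_u:u\ne v)$, and $R$ groups in $L_v$. There are at most $n^{h+kM}$ possibilities for $X_v$. For each of them, there are at most $n^km^M$ possibilities for the restriction of $\phi$ to
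a trapped group. So if all $R$ groups are trapped, the restriction of $\phi$ to their union belongs to a fixed set of at most $n^{h+kM}(n^km^M)^R$ maps. This has probability at most
$$Cn^{h+kM+kR}(mq)^{MR}=Cn^{h+kM+kR-\eta MR}\le Cn^{h+kM-R}\le C/n.$$
The number of ways to choose $v$, the selection and the $R$ groups does not depend on $n$. This proves (1).

\bigskip

Fix such an outcome, and select the groups $Q_v$ independently and uniformly at random. Each $Q_v$ is trapped by the others with probability less than $R/S<1/k$. So there is a selection for which none is trapped.
\\
\\
(2) {\em For this selection, $(X_v:v\in P)$ is $m$-rich.}
\\
\\
The sets $X_v$ are nonempty and pairwise disjoint. Let $v\in P$, choose $x_u\in X_u$ for each $u\ne v$, and let $Z$ be the set of vertices in $X_v$ adjacent to no $x_u$. By the definition of $X_u$, the vertex
$x_u$ has no neighbour in $\phi(Q_v)$, and so $\phi(Q_v)\subseteq Z$. Since $Q_v$ is not trapped, $|Z|\ge m$. This proves (2).

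\bigskip

By (2) and \ref{embed}, there is an embedding of $H[P]$ that maps each $v$ into $X_v$. Together with the restriction of $\phi$ to $H'$, it gives an $\mathcal{A}$-rainbow embedding of $H$. This proves \ref{addlayer}.~\bbox

\noindent{\bf Proof of \ref{layerthm}.\ \ }
Add a new first layer to $H$, consisting of one vertex, and join this vertex to every vertex that has no neighbour in an earlier layer. It is enough to prove the result for the enlarged graph, which we again call $H$.
Choose $\sigma_0>0$ with $(\Delta+1)b+\sigma_0<1$. The one-vertex graph is forced, and so $H$ is forced, by \ref{addlayer} applied to each later layer in turn.

Let $\sigma=\sigma_0/2$, and let $K,\lambda$ be the corresponding values. Let $\vare\le \lambda/(2K)$ be sufficiently small, and let $G$ be $\vare$-sparse and $H$-free, with $n>1/\vare$ vertices.
There are $K$ disjoint sets of vertices, each of cardinality at least $n/(2K)\ge n^{1-\sigma}$, and they form a $(K,\sigma,\lambda)$-blockade because $G$ is $\vare$-sparse.
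Since $G$ is $H$-free it is not a host, and so it has an anticomplete pair of size at least $n^b$. This proves \ref{layerthm}.~\bbox

\section{An inequality for trees}

It remains to prove \ref{counterthm}. We will give each pair of vertices a weight, computed from distances in a graph of large girth, and join the pairs whose weight reaches a threshold. The following
inequality will show that two vertices with two common neighbours tend to have large weight themselves.

Let $\rho$ be a symmetric function on the pairs of distinct elements of some set. Eight distinct elements $u_i,v_i,x_i,y_i\;(i=1,2)$ form a {\em frame} for $\rho$, with {\em parameters} $(a,c,d,p,q)$, if
\begin{itemize}
\item $\rho$ takes the value $d$ on all six pairs from $\{u_1,v_1,u_2,v_2\}$;
\item $\rho$ takes the value $c$ on all four pairs between $\{x_1,y_1\}$ and $\{x_2,y_2\}$; and
\item for $i=1,2$, we have $\rho(x_i,y_i)=a$, $\rho(u_i,x_i)=\rho(u_i,y_i)=p$, and $\rho(v_i,x_i)=\rho(v_i,y_i)=q$.
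\end{itemize}
By a {\em metric tree} we mean a finite tree whose edges are intervals of positive length. From now on, $g(r)=r^{-1/2}$.
\begin{thm}\label{treeineq}
If the distance function of a metric tree has a frame with parameters $(a,c,d,p,q)$, then
$$g(p)+g(q)+g(c)\le 2g(a)+g(d).$$
\end{thm}
\Proof
By symmetry we may assume that $p\le q$.
\\
\\
(1) {\em $c+d\le 2q$, and $a\le 2p$, and $a\le c$, and $2a+d\le 2p+c$.}
\\
\\
If $z$ is the midpoint of the path between points $x,y$ of the tree, then every point $w$ satisfies
$$\rho(w,z)=\max(\rho(w,x),\rho(w,y))-\rho(x,y)/2.$$
When three points are pairwise equidistant, the three paths joining them have the same midpoint. So the paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$ have a common midpoint. It has distance $q-d/2$ from each of $x_1,x_2$, and
therefore $c\le 2q-d$.

Let $z_i$ be the midpoint of the path from $x_i$ to $y_i$. Then $\rho(u_i,z_i)=p-a/2$, so $a\le 2p$. Also $x_2,y_2$ both have distance $c-a/2$ from $z_1$, and hence $\rho(z_1,z_2)=c-a$; so $a\le c$.
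Finally, $d=\rho(u_1,u_2)\le 2(p-a/2)+(c-a)$. This proves (1).

\bigskip

Let $\delta=(c-d)/2$. By (1), $p\ge \max(a-\delta,a/2)$ and $q\ge c-\delta=d+\delta$. We will use repeatedly that $g$ is decreasing, and that $g(r)-g(r+h)$ is non-increasing in $r$ for fixed $h\ge 0$, since $g$ is convex.
If $\delta\le 0$, then
$$g(q)-g(d)\le g(c-\delta)-g(c-2\delta)\le g(a)-g(a-\delta)\le g(a)-g(p),$$
and the result follows because $g(c)\le g(a)$.

So we may assume that $\delta>0$. Let $h=\min(\delta,a/2)$. Then $g(p)\le g(a-h)$, and since $d\le c-2h$,
$$g(d)-g(q)\ge g(d)-g(d+h)\ge g(c-2h)-g(c-h).$$
By scaling we may assume that $h=1$. Put $y=c-1$; thus $y>1$ and $2\le a\le y+1$. It suffices to prove the following.
\\
\\
(2) {\em $g(a-1)-2g(a)\le g(y-1)-g(y)-g(y+1)$.}
\\
\\
If $y\le a$, this holds because $g(a-1)-g(a)\le g(y-1)-g(y)$ and $g(a)\ge g(y+1)$. So let $y>a$. The function $\varphi(r)=g(r-1)-2g(r)$ has positive derivative exactly when $(1-1/r)^{3/2}>1/2$, so it
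first decreases and then increases. Hence $\varphi(a)\le \max(\varphi(2),\varphi(y))$. Certainly $\varphi(y)$ is at most the right side of (2). As for $\varphi(2)=1-\sqrt2$, expanding
$(g(y-1)-g(y))(g(y-1)-g(y+1))\ge 0$ gives
$$g(y)+g(y+1)-g(y-1)\le \frac{g(y)g(y+1)}{g(y-1)}=\left((y-1)+3+\frac{2}{y-1}\right)^{-1/2}\le (3+2\sqrt2)^{-1/2}=\sqrt2-1.$$
This proves (2), and so proves \ref{treeineq}.~\bbox

\section{A 2-degenerate obstruction}

We need the following case of a construction of Erd\H{o}s~\cite{erdos}.
\begin{thm}\label{girth}
Let $L\ge 1$ be an integer, and $\kappa=1/(120L)$. For all large $m$ there is a graph $\Gamma$ with $m$ vertices and girth more than $30L$, with no anticomplete pair of size at least $m^{1-\kappa}$, in which
each vertex is within distance $L$ of at most $m^{1/2}$ vertices.
\end{thm}
\Proof
Take a random graph on $2m$ vertices with edge probability $p=m^{2\kappa-1}$. The expected number of cycles of length at most $30L$ is $O(m^{1/2})$, and with high probability all degrees are at most $4m^{2\kappa}$.
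With $s=\lceil m^{1-\kappa}\rceil$, the expected number of anticomplete pairs of $s$-sets is at most $(2m)^{2s}e^{-ps^2}=o(1)$. Now delete $m$ vertices, including one from each short cycle. This proves \ref{girth}.~\bbox

\noindent{\bf Proof of \ref{counterthm}.\ \ }
Choose an integer $C>2/b$, and let $k=4C+1$ and $\theta=g(2)$.
\\
\\
(1) {\em There exists $\gamma>0$ such that no sum of at most $k$ numbers from $\{g(1),g(2),g(3),\ldots\}$ (repetition allowed) lies strictly between $\theta-\gamma$ and $\theta$.}
\\
\\
Otherwise there is a strictly increasing infinite sequence of such sums, and by adding zeros we may assume that each has exactly $k$ terms. Every infinite sequence in $\{0,g(1),g(2),\ldots\}$ has a non-increasing infinite subsequence. Passing to a
subsequence $k$ times, we can make all $k$ terms non-increasing, a contradiction. This proves (1).

\bigskip

Choose an integer $L\ge 2$ with $9kg(L)\le \gamma$. Let $\kappa=1/(120L)$ and $K=2C/\kappa$. It is important that $\gamma$ was chosen before $L$ and $K$. Let $f(r)=g(r)$ for $r\le L$, and $f(r)=0$ otherwise; thus
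$g(r)-g(L)\le f(r)\le g(r)$.

Let $m$ be large, let $\Gamma$ be as in \ref{girth}, and let $n=m^C$. Take $n$ vertices, and give each an independent, uniformly random {\em label} in $V(\Gamma)^K$. For distinct vertices $x,y$, let $\rho_i(x,y)$
be one more than the distance in $\Gamma$ between the $i$th coordinates of their labels. Each $\rho_i$ satisfies the triangle inequality. Say $i$ is {\em active} for $x,y$ if $\rho_i(x,y)\le L$, and define the {\em weight}
$$w(x,y)=\sum_{i=1}^K f(\rho_i(x,y)).$$
Let $G$ be the graph in which $x,y$ are adjacent if and only if $w(x,y)\ge \theta$.
\\
\\
(2) {\em With high probability, every pair has at most $k$ active coordinates, $G$ has maximum degree at most $2Km^{-1/2}n$, and $G$ is $m^2$-coherent.}
\\
\\
Given the label of $x$, each coordinate is active for $x,y$ with probability at most $m^{-1/2}$, independently over coordinates and over $y$. The first statement follows since $n^22^Km^{-k/2}=o(1)$. The second follows from Chernoff's bound, since
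every adjacent pair has an active coordinate.

For the third, a {\em box} is a product of $K$ subsets of $V(\Gamma)$, and it is {\em small} if it contains at most a $1/n$ fraction of $V(\Gamma)^K$. There are at most $2^{mK}$ boxes, and a given small box
contains the labels of $m^2$ or more vertices with probability at most $\binom{n}{m^2}n^{-m^2}\le 1/(m^2)!$. So with high probability no small box does so.

Let $A,B$ be an anticomplete pair in $G$, and let $A_i,B_i$ be the
sets of $i$th coordinates of their labels. Since $\rho_i(x,y)\le 2$ implies that $x,y$ are adjacent, $A_i,B_i$ are disjoint and anticomplete in $\Gamma$; so one of them has fewer than $m^{1-\kappa}$ elements.
We may assume that $|A_i|<m^{1-\kappa}$ for at least $K/2$ values of $i$. Then $A_1\times\cdots\times A_K$ is small, because $m^{-\kappa K/2}=1/n$, and therefore $|A|<m^2$. This proves (2).

\bigskip

Fix labels as in (2). For each $\vare>0$, if $m$ is large then $G$ is $\vare$-sparse and has no anticomplete pair of size at least $\vare n^b$. So it remains to find a bipartite 2-degenerate graph $H$, not depending on $m$,
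such that $G$ is $H$-free.

Let $J>k/\gamma$ be an integer, and let $N$ be a large integer, to be chosen in terms of $J,K,L$ only. Start with a stable set $V_0$ of $N$ vertices. For $j=1\LL J$ in turn, and for each
unordered pair of distinct $u,v\in V_{j-1}$, add a set $T_{uv}$ of $N$ new vertices, each adjacent just to $u$ and $v$. Let $V_j$ be the set of vertices added in round $j$, and let $H$ be the final graph.
It is bipartite and 2-degenerate. Suppose that $H$ is an induced subgraph of $G$.

The {\em type} of a pair $x,y$ is the vector with entries $\min(\rho_i(x,y),6L)$ for $1\le i\le K$. There are at most $(6L)^K$ types, and the type of a pair determines its weight. A set of at least two vertices is {\em uniform} if
all its pairs have the same type, and then we speak of the type and weight of the set.
\\
\\
(3) {\em For every $s\ge 2$ there exists $s'$, depending only on $s,K,L$, with the following property. Let $N\ge s'$ and $1\le j\le J$, and let $U\subseteq V_{j-1}$ be uniform, with $|U|\ge s'$. Then there is a uniform set $U'\subseteq V_j$ with $|U'|=s$, and
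a frame for the type function, with $u_1,v_1,u_2,v_2\in U$ and $x_i,y_i\in T_{u_iv_i}$ for $i=1,2$, such that the pair $x_1,x_2$ has the same type as $U'$.}
\\
\\
Take many disjoint pairs $u_\ell,v_\ell$ in $U$. In each $T_{u_\ell v_\ell}$, pass to a large subset whose members all form the same type with $u_\ell$, and all form the same type with $v_\ell$.
Apply the bipartite Ramsey theorem to each two of these subsets in turn. This yields distinct $x_\ell,y_\ell$ in the $\ell$th subset, such that for all $\ell\ne \ell'$, the four pairs between $\{x_\ell,y_\ell\}$ and $\{x_{\ell'},y_{\ell'}\}$ have
a common type. By Ramsey's theorem and the pigeonhole principle, there are $s$ indices $\ell$ on which this common type is constant, and on which the types of $x_\ell y_\ell$, $u_\ell x_\ell$ and $v_\ell x_\ell$ are each constant.
Let $U'$ consist of the corresponding vertices $x_\ell$; any two of the indices give the frame. This proves (3).
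\\
\\
(4) {\em If $U,U'$ are as in (3), with weights $W,W'$ respectively, then $W'\le W-\gamma$.}
\\
\\
Fix a coordinate $i$, and let $a,c,d,p,q$ be the $i$th entries of the five parameters of the frame. We claim that
$$f(p)+f(q)+f(c)\le 2f(a)+f(d)+3g(L),$$
and that the term $3g(L)$ can be omitted if $p,q,c>L$. The latter is clear, since then the left side is zero. If exactly one of $p,q,c$ is at most $L$, say with value $r$, then $a\le 2r$ by the triangle inequality, and the left side is
$g(r)\le 2g(a)\le 2f(a)+2g(L)$.

So suppose that at least two of $p,q,c$ are at most $L$. By symmetry we may assume that $p\le L$. Then $d\le \min(p+q,2p+c)\le 3L$, and so $\rho_i\le 5L$ on all pairs from the frame. In particular, the eight vertices form a frame
for $\rho_i$, with parameters $(a,c,d,p,q)$. The ball of radius $10L$ in $\Gamma$ around the $i$th coordinate of the label of $u_1$ induces a tree, because of the girth. It contains all shortest paths between the $i$th coordinates of the eight labels.
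Attach each of the eight vertices to its $i$th coordinate by a new edge of length $1/2$. In the resulting metric tree, their distances are given by $\rho_i$. Now the claim follows from \ref{treeineq}, since $g-g(L)\le f\le g$.

By (2), there are at most $3k$ coordinates in which one of $p,q,c$ is at most $L$. Summing over all coordinates, we obtain
$$w(u_1,x_1)+w(v_1,x_1)+W'\le 2w(x_1,y_1)+W+9kg(L).$$
Since $x_1$ is adjacent to $u_1$ and $v_1$, the first two terms are each at least $\theta$. Since $x_1,y_1$ are nonadjacent, (1) and (2) imply that $w(x_1,y_1)\le \theta-\gamma$. Hence $W'\le W-2\gamma+9kg(L)\le W-\gamma$.
This proves (4).

\bigskip

Let $s_J=2$, and for $j=J\LL 1$ let $s_{j-1}\ge s_j$ be a value of $s'$ given by (3) for $s=s_j$. By Ramsey's theorem, we may choose $N\ge s_0$ so that every set of $N$ vertices includes a uniform set of size $s_0$.
By (3) and (4), there are uniform sets $U_j\subseteq V_j$ for $0\le j\le J$, whose weights decrease by at least $\gamma$ at each step. But every weight lies between $0$ and $k$, by (2), and $J\gamma>k$.
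This is a contradiction, so $G$ is $H$-free. This proves \ref{counterthm}, and completes the proof of \ref{threshold}.~\bbox

\end{document}
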